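\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E_Q}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Random Walk when Tilted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $L_n=\sum_{k\le n}S_k^2/k^2$, where $S_k$ is a simple symmetric
random walk. Janson, Sen and Spencer proved that
$\Pr[L_n\le c\ln n]=n^{-(1-c)^2/(8c)+o(1)}$ for $0<c<1$, once through a
preferential attachment urn and once through strong approximation by Brownian
motion. We give a short elementary proof. The variable $L_n-\E L_n$ is a
martingale sum whose quadratic variation is at most $4L_n$, and a single
exponential tilt of this martingale yields both bounds. The upper bound holds
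for every $n$ with no error term. The same tilt also gives the upper tail.
\end{abstract}

\maketitle

\section{Setting and Summary of Results}\label{sec:setting}

Toss independent fair signs $\xi_1,\xi_2,\ldots$, and let
$S_k=\xi_1+\dots+\xi_k$. Put
\begin{equation}\label{LH}
L=L_n=\sum_{k=1}^n\frac{S_k^2}{k^2},
\qquad
H=H_n=\sum_{k=1}^n\frac1k .
\end{equation}
Thus $\E L=H$ and $\ln n\le H\le\ln n+1$. For $c>0$, let
\begin{equation}\label{K}
K(c)=\frac{(1-c)^2}{8c}.
\end{equation}
Janson, Sen and Spencer met $L$ while studying an urn with preferential
attachment. Our purpose is to give a simple proof of their main theorem
\cite[Theorem 1.1]{JSS}.

\begin{theorem}\label{Tmain}
Fix $c\in(0,1)$. As $n\to\infty$,
\begin{equation}\label{main}
\Pr[L_n\le c\ln n]=n^{-K(c)+o(1)}.
\end{equation}
\end{theorem}

We show also that the left-hand side of \eqref{main} is at most $n^{-K(c)}$
for every $n$ (Theorem \ref{Tupper}), and that the $o(1)$ is
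$O(1/\sqrt{\ln n})$ (Remark \ref{Rrate}).

There is a quick way to see where $K(c)$ comes from. When the signs are
revealed one at a time, $L-H$ is the final value of a martingale, and the
quadratic variation of that martingale turns out to be at most $4L$. To end with
$L=cH$, the martingale must therefore travel a distance $(1-c)H$ on a variance
of at most $4cH$. The Gaussian exponent for doing so is
\[
\frac{\bigl((1-c)H\bigr)^2}{2\cdot4cH}=K(c)H.
\]

In \S\ref{sec:tilt} we write down the martingale and tilt the walk by it. In
\S\ref{sec:lower} a second and a fourth moment show that $L$ is close to $cH$
for the tilted walk, which gives the lower bound. The upper bound, in
\S\ref{sec:upper}, is then immediate, and completes the proof of
Theorem \ref{Tmain}. In \S\ref{sec:tail} we add the few lines needed for the
upper tail. Everything takes place on a finite probability space, and no
external result beyond the inequalities of Markov and Cauchy--Schwarz is used.

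Theorem \ref{Tmain} has two proofs in \cite{JSS}. The first embeds the urn in
continuous time, proves local limit theorems by Fourier inversion, and extracts
from them the Laplace transform of a truncated version of $L$ for a conditioned
walk. The truncation and the conditioning must then be removed. The second
passes to Brownian motion by the Koml\'os--Major--Tusn\'ady coupling and finds
the spectrum of an integral operator. Both invoke the G\"artner--Ellis theorem.
We need none of these steps. The functional limit laws for the urn in
\cite{JSS} are a separate matter and are not treated here.

Our tools are classical. On a logarithmic time scale, the Brownian analogue of
$L$ is the integrated square of an Ornstein--Uhlenbeck process. Large
deviations for such functionals were obtained by Bryc and Dembo \cite{BD}, and
the usual way to compute with them is to combine It\^o's formula with
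Girsanov's change of drift; see Bercu and Richou \cite{BR}. The argument in
\S\ref{sec:tilt} is a discrete counterpart of that device. Closest to our upper
bound is the work of Pepin \cite{Pepin}, who proves concentration for additive
functionals through their Doob martingales. He includes self-bounding cases
such as the squared Ornstein--Uhlenbeck process, though not with the optimal
constant. The exponential inequality behind our upper bound is of the kind
developed by de la Pe\~na \cite{dlP}, and the lower bound follows Cram\'er's
method of tilting \cite[\S2.2]{DZ}. Also related are the large deviation
principles for the almost sure central limit theorem \cite{Heck,MS}. They
concern the logarithmically weighted empirical measure of $S_k/\sqrt k$, of
which $L/H$ is the second moment, a functional that is not weakly continuous.
The point of this note is that the Doob martingale of the discrete sum $L$
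already gives the exact exponent in both directions.

\section{A Tilted Walk}\label{sec:tilt}

Fix $n\ge1$ and $c>0$. We write $C$ for positive constants that depend only on
$c$ and need not be the same in different places. We work with the $n+1$ signs
$\xi_1,\dots,\xi_{n+1}$; the last one is irrelevant to $L$, but it allows every
unmarked sum to run over $1\le k\le n$. Let $\cF_k$ be the $\sigma$-field
generated by $\xi_1,\dots,\xi_k$, and define
\begin{equation}\label{wa}
w_k=\sum_{i=k+1}^n\frac1{i^2},
\qquad
a_k=2w_kS_k,
\qquad 1\le k\le n.
\end{equation}
Since $i^{-2}\le (i-1)^{-1}-i^{-1}$, we have $0\le w_k\le1/k$.

\begin{lemma}\label{Lmart}
For every path,
\begin{equation}\label{mart}
L-H=\sum a_k\xi_{k+1}
\qquad\text{and}\qquad
\sum a_k^2\le4L .
\end{equation}
\end{lemma}

\begin{proof}
From $S_1^2=1$ and $S_{k+1}^2-S_k^2=1+2S_k\xi_{k+1}$ we get
$S_i^2-i=2\sum_{k=1}^{i-1}S_k\xi_{k+1}$. Dividing by $i^2$ and summing over
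$i\le n$ gives the identity. The inequality holds because $|a_k|\le2|S_k|/k$.
\end{proof}

Now set
\begin{equation}\label{t}
t=\frac{c-1}{4c},
\qquad
\lambda=t-2t^2=\frac{c^2-1}{8c^2}.
\end{equation}
Both have the sign of $c-1$, and $1-4t=1/c$. Let $Q$ be the law under which
$\xi_1$ is fair and, for $1\le k\le n$,
\begin{equation}\label{Q}
Q[\xi_{k+1}=\pm1\mid\cF_k]=\frac{e^{\pm ta_k}}{2\cosh(ta_k)} .
\end{equation}
The drift of the walk under $Q$ is
\begin{equation}\label{m}
m_k:=\EQ[\xi_{k+1}\mid\cF_k]=\tanh(ta_k).
\end{equation}
Let $Z$ be the probability of a path under $Q$ divided by its probability under
$\Pr$. Multiplying the factors \eqref{Q} and using \eqref{mart}, we find
\begin{equation}\label{Z}
\ln Z=t(L-H)-\sum\ln\cosh(ta_k).
\end{equation}

We shall replace $\tanh x$ by $x$, $\ln\cosh x$ by $x^2/2$, and $\sum a_k^2$ by
$4L$. The derivative of $x-\tanh x$ is $\tanh^2x\in[0,x^2]$, so integrating
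once and then again gives, for all real $x$,
\begin{equation}\label{taylor}
|x-\tanh x|\le\frac{|x|^3}{3},
\qquad
0\le\frac{x^2}{2}-\ln\cosh x\le\frac{x^4}{12}.
\end{equation}
All our errors will thus be controlled by
\begin{equation}\label{R}
R=\Bigl(4L-\sum a_k^2\Bigr)+\sum a_k^4 ,
\end{equation}
in which both terms are nonnegative.

\begin{lemma}\label{LZ}
For every path,
\begin{equation}\label{Zbound}
0\le \ln Z-K(c)H-\lambda(L-cH)\le CR .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{t}, $K(c)=\lambda c-t$, so $K(c)H+\lambda(L-cH)=t(L-H)-2t^2L$. By
\eqref{Z}, the middle expression in \eqref{Zbound} therefore equals
\[
\frac{t^2}{2}\Bigl(4L-\sum a_k^2\Bigr)
+\sum\Bigl(\frac{(ta_k)^2}{2}-\ln\cosh(ta_k)\Bigr).
\]
This lies between $0$ and $CR$ by \eqref{mart} and \eqref{taylor}.
\end{proof}

\begin{remark}\label{Rurn}
Informally, $m_k\approx2tS_k/k$ when $1\ll k\ll n$ and $|S_k|\ll k$. With
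$\alpha=(1+c)/(2c)$ this is $(1-\alpha)S_k/k$, which is the drift of the
limit process found in \cite[Theorem 1.3]{JSS} for the urn with exponent
$\alpha$ conditioned to be balanced. So $Q$ plays the role of the conditioned
urn, with the advantage that its steps are explicit. We make no use of this
comparison.
\end{remark}

\section{The Lower Bound}\label{sec:lower}

For $c<1$ the tilted walk is pulled towards the origin, so its moments are easy
to bound.

\begin{lemma}\label{Lmom}
If $0<c<1$, then $\EQ S_k^2\le k$ and $\EQ S_k^4\le3k^2$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Expanding the powers of $S_k+\xi_{k+1}$, we have for any $c>0$
\begin{align}
\EQ[S_{k+1}^2\mid\cF_k]&=S_k^2+1+2S_km_k,\label{rec2}\\
\EQ[S_{k+1}^4\mid\cF_k]&=S_k^4+6S_k^2+1+4(S_k^2+1)S_km_k.\label{rec4}
\end{align}
Here $t<0$, so $S_km_k\le0$. Both bounds follow by induction from $S_1^2=1$,
the second because $3k^2+6k+1\le3(k+1)^2$.
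\end{proof}

\begin{theorem}\label{Tlower}
For each $c\in(0,1)$ there is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{lower}
\Pr\bigl[\,|L-cH|\le C\sqrt H\,\bigr]\ge\tfrac12\,e^{-K(c)H-C\sqrt H}.
\end{equation}
\end{theorem}

\begin{proof}
We use the assumption $c<1$ only through the bounds
\begin{equation}\label{mom}
\EQ S_k^2\le Ck,\qquad \EQ S_k^4\le Ck^2
\end{equation}
supplied by Lemma \ref{Lmom}.

First, $R$ has bounded mean. Indeed, $0\le w_k\le1/k$ gives
\[
R=4\sum\Bigl(\frac1{k^2}-w_k^2\Bigr)S_k^2+16\sum w_k^4S_k^4
\le8\sum\Bigl(\frac1k-w_k\Bigr)\frac{S_k^2}{k}+16\sum\frac{S_k^4}{k^4}.
\]
Also $\sum w_k=\sum_{i=1}^n(i-1)/i^2$, so $\sum(1/k-w_k)=\sum k^{-2}<2$. Hence,
by \eqref{mom},
\begin{equation}\label{ER}
\EQ R\le C .
\end{equation}

Next, let $N=\sum a_k(\xi_{k+1}-m_k)$. Under $Q$ its terms are martingale
differences with conditional variances at most $a_k^2$, so
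\begin{equation}\label{EN}
\EQ N^2\le\EQ\sum a_k^2\le4\,\EQ L\le CH .
\end{equation}
By \eqref{mart}, $L-H=N+\sum a_km_k$. Subtracting $4tL$ from both sides, we
obtain
\[
\frac Lc-H=N+\sum a_k\bigl(\tanh(ta_k)-ta_k\bigr)-t\Bigl(4L-\sum a_k^2\Bigr).
\]
Thus $|L-cH|\le c|N|+CR$ by \eqref{taylor}. Since $H\ge1$, it follows from
\eqref{ER}, \eqref{EN} and the Cauchy--Schwarz inequality that
\[
\EQ\bigl[\,|L-cH|+R\,\bigr]\le C_1\sqrt H
\]
for some $C_1$ depending only on $c$.

By Markov's inequality, the event $G=\{|L-cH|+R\le2C_1\sqrt H\}$ has
$Q[G]\ge1/2$. On $G$, Lemma \ref{LZ} gives $\ln Z\le K(c)H+C\sqrt H$. Therefore
\[
\tfrac12\le Q[G]=\E[Z\mathbf 1_G]\le e^{K(c)H+C\sqrt H}\Pr[G],
\]
and \eqref{lower} follows.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

This direction needs only the left inequality in Lemma \ref{LZ}.

\begin{theorem}\label{Tupper}
For all $c\in(0,1)$ and all $n\ge1$,
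\begin{equation}\label{upper}
\Pr[L\le c\ln n]\le\Pr[L\le cH]\le e^{-K(c)H}\le n^{-K(c)}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\lambda<0$, Lemma \ref{LZ} shows that $Z\ge e^{K(c)H}$ whenever
$L\le cH$. As $\E Z=1$, Markov's inequality gives the middle inequality. The
other two hold because $\ln n\le H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The upper bound is \eqref{upper}. For the lower bound, apply
Theorem \ref{Tlower} with some $b\in(0,c)$ in place of $c$. For large $n$ we
have $bH+C\sqrt H\le c\ln n$, and so
\[
\liminf_{n\to\infty}\frac{\ln\Pr[L\le c\ln n]}{\ln n}\ge-K(b).
\]
Now let $b\uparrow c$.
\end{proof}

\begin{remark}\label{Rrate}
The constants above are bounded by polynomials in $|t|$, so one constant $C$
serves in \eqref{lower} for all parameters in $[c/2,c]$. For large $n$ we may
then take $b=c-(C+1)/\sqrt H$ in the last proof. Since
$K(b)H=K(c)H+O(\sqrt H)$, this sharpens \eqref{main} to
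\[
n^{-K(c)}e^{-O(\sqrt{\ln n})}\le\Pr[L\le c\ln n]\le n^{-K(c)}.
\]
\end{remark}

\section{The Upper Tail}\label{sec:tail}

The companion result \cite[Theorem 8.5]{JSS} was obtained there by the Brownian
route. Here it requires only a substitute for Lemma \ref{Lmom}.

\begin{theorem}\label{Ttail}
Fix $c\ge1$. As $n\to\infty$, $\Pr[L_n\ge c\ln n]=n^{-K(c)+o(1)}$.
\end{theorem}

\begin{proof}
Suppose first that $c>1$. Then $0<t<1/4$ and $4tc=c-1$, and \eqref{m} gives
$0\le S_km_k\le2tS_k^2/k$. We claim that $\EQ S_k^2\le ck$ and
$\EQ S_k^4\le4c^2k^2$. This is true for $k=1$. If it is true for some $k<n$,
then \eqref{rec2} and \eqref{rec4}, with $8t/k\le2$, give
\begin{align*}
\EQ S_{k+1}^2&\le(1+4t/k)\,ck+1=c(k+1),\\
\EQ S_{k+1}^4&\le(1+8t/k)\,4c^2k^2+8ck+1=4c^2k^2+8c^2k+1\le4c^2(k+1)^2 .
\end{align*}
Hence \eqref{mom} holds, and with it \eqref{lower}, for every $c>1$. Moreover
$\lambda>0$, so Lemma \ref{LZ} gives $Z\ge e^{K(c)H}$ whenever $L\ge cH$. Thus
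\begin{equation}\label{uppertail}
\Pr[L\ge cH]\le e^{-K(c)H},\qquad c>1,\ n\ge1.
\end{equation}

Now let $c\ge1$. The lower bound follows by applying \eqref{lower} with $b>c$
in place of $c$ and letting $b\downarrow c$. The upper bound is trivial for
$c=1$. For $c>1$, apply \eqref{uppertail} with $b\in(1,c)$, note that
$bH\le c\ln n$ for large $n$, and let $b\uparrow c$.
\end{proof}

\end{document}
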